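\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Recovering lemniscates and shapes from their fingerprints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Jordan curve $\Gamma\subset\bC$, or a ``shape'' in the language of pattern recognition, can be encoded by a homeomorphism of the unit circle $\bT$. Write $\Omega_-$, $\Omega_+$ for the inside and the outside of $\Gamma$ on the Riemann sphere, and $\bD$, $\bD_+$ for those of $\bT$. Choose conformal maps $\Phi_-\colon\bD\to\Omega_-$ and $\Phi_+\colon\bD_+\to\Omega_+$ with $\Phi_+(\infty)=\infty$, $\Phi_+'(\infty)>0$. The \emph{fingerprint}, or conformal welding, of $\Gamma$ is $k:=\Phi_+^{-1}\circ\Phi_-\colon\bT\to\bT$. The welding theorem, as stated by Kirillov \cite{Ki} and applied to vision by Sharon and Mumford \cite{SM}, says that each smooth orientation preserving diffeomorphism of $\bT$ comes from a smooth curve, which is unique up to translation and scaling. To recover $\Gamma$ from $k$ it is enough to find
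\begin{equation}\label{phi}
\varphi:=\frac{\Phi_--\Phi_-(0)}{\Phi_-'(0)}.
\end{equation}
Indeed, $\varphi(\bT)$ is similar to $\Gamma$, and the missing rotation is fixed by the identity $\frac{\Phi_-'(0)}{2\pi i}\int_\bT\varphi\,k^{-2}\,dk=\Phi_+'(\infty)>0$.

If $P$ is a polynomial of degree $n$ and $\{|P|=1\}$ is a smooth Jordan curve, this curve is called a \emph{proper lemniscate} of degree $n$. Ebenfelt, Khavinson and Shapiro \cite{EKS} identified the fingerprints of these curves.

\begin{theorem}[\cite{EKS}]\label{t:EKS}
The fingerprints of proper lemniscates of degree $n$ are exactly the maps $k=\sqrt[n]{B}$, where $B$ is a Blaschke product of degree $n$.
\end{theorem}

The substance of the theorem is a factorization $B=P\circ\varphi$ with $\varphi$ univalent. Other proofs were found by Richards \cite{Ri} and by Younsi \cite{Yo}, who also showed that the fingerprints of rational lemniscates are the solutions of $A\circ k=B$, with $A$, $B$ Blaschke products of equal degree. See \cite{RY1,So,La} for further extensions. These results do not tell us what $P$ is. A constructive way of finding it was asked for in \cite[\S4]{EKS}, and explicit formulas were asked for by Fortier Bourque \cite{FB}. Richards and Younsi \cite{RY2} gave formulas for $n\le3$ and for zeros equally spaced on a circle. There are numerical methods for general fingerprints \cite{SM}, and Binder, Yampolsky and Younsi \cite{BYY} have recently shown that $\Gamma$ is computable from $k$ when one of $\Phi_\pm$ is H\"older continuous. As far as we know, neither a formula for $P$ in all degrees nor a polynomial bound on the time needed to compute it has been available.

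In this paper we supply both. We write down a series
\begin{equation}\label{first}
\varphi(z)=z+h_1z^2+\Bigl(h_2+\frac{h_1^2}2\Bigr)z^3
+\Bigl[\Bigl(h_3+h_1h_2+\frac{h_1^3}6\Bigr)z^4+\Bigl(h_2-\frac{h_1^2}2\Bigr)h_{-1}z^2\Bigr]+\cdots
\end{equation}
whose terms are given in closed form as polynomials, with rational coefficients, in $z$ and the Fourier coefficients $h_j$ of $\log(k(z)/z)$. For $k=\sqrt[n]B$ the $h_j$ are normalized power sums of the zeros of $B$ and of their conjugates. We prove that the series then yields $P$ for every $n$ and every $B$, with a sharp geometric rate and an error bound independent of $n$ (Theorem \ref{t:main}). The same series recovers every smooth shape, and in fact every curve for which $\Phi_\pm$ are both H\"older continuous, in particular every quasicircle (Theorem \ref{t:rough}). We also compute any proper polynomial or rational lemniscate from its fingerprint in polynomial time, however close to $\bT$ the zeros may be (Theorem \ref{t:alg}). Finally, there is no formula in radicals for any $n\ge4$ (Proposition \ref{p:rad}), so \cite{RY2} covers all the degrees in which one exists.

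Expanding a welding near the identity is an old idea (see, e.g., \cite{Na} for the first variation, and \cite{DP} for exactly solvable cases). The point of \eqref{first} is that it converges far from the identity. The Neumann series for the Beltrami equation \cite{AB} does so too when $k$ is quasisymmetric, but its terms are iterated singular integrals involving an extension of $k$.

The series is defined in Section \ref{s:series} and summed for lemniscates in Section \ref{s:lem}. Section \ref{s:rough} treats general shapes, and Section \ref{s:alg} contains the algorithm. Radicals and some remaining questions are discussed in Section \ref{s:rem}.

\section{Fingerprints and their series}\label{s:series}

Let $k(e^{i\theta})=e^{i\psi(\theta)}$ be any orientation preserving homeomorphism of $\bT$, and let $\mu$ be the probability measure $d\psi/2\pi$ on $\bT$. For $j\ge1$ put
\begin{equation}\label{hj}
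p_j:=\int_\bT a^j\,d\mu(a),\qquad h_j:=\ol{p_j}/j,\qquad h_{-j}:=-p_j/j.
\end{equation}
Integration by parts shows that the $h_j$, $j\neq0$, are Fourier coefficients of $i(\psi(\theta)-\theta)$.

Let $j_1,\dots,j_s$ be nonzero integers. Given an ordered partition $(I_1,\dots,I_d)$ of $\{1,\dots,s\}$ into nonempty blocks, let $\sigma_l$ be the sum of the $j$'s with indices in $I_1\cup\dots\cup I_l$. Define the integer
\[
W(j_1,\dots,j_s):=\sum(-1)^{s-d}\prod_{l=1}^d(1+\sigma_l)^{|I_l|},
\]
where we sum over all ordered partitions with $\sigma_1,\dots,\sigma_d>0$. Set $S_0(z):=z$ and, for $m\ge1$,
\begin{equation}\label{Sm}
S_m(z):=\sum_{s=1}^m\frac1{s!}\sum_{\substack{|j_1|+\dots+|j_s|=m\\ \sigma:=j_1+\dots+j_s>0}}
W(j_1,\dots,j_s)\,h_{j_1}\cdots h_{j_s}\,\frac{z^{\sigma+1}}{\sigma+1}.
\end{equation}
This is a polynomial of degree at most $m+1$. The terms displayed in \eqref{first} are $S_0,\dots,S_3$.

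To interpret the $S_m$, suppose that $p_j=\int a^j\,d\nu(a)$ for all $j\geq1$, where $\nu$ is a probability measure on $\{|a|\le r\}$ and $0<r\le1$. One can always take $\nu=\mu$, $r=1$. For \emph{complex} $t$ with $|t|<1/r$, the function
\[
k_t(z):=z\exp\Bigl(\sum_{j\ne0}t^{|j|}h_jz^j\Bigr)
\]
is holomorphic near $\bT$, and
\begin{equation}\label{qt}
q_t(z):=\frac{zk_t'(z)}{k_t(z)}
=\frac12\int\Bigl(\frac{1+t\bar az}{1-t\bar az}+\frac{1+ta/z}{1-ta/z}\Bigr)d\nu(a).
\end{equation}
The key observation is that $\re q_t>0$ on $\bT$. Thus $\arg k_t$ increases along $\bT$, and $k_t$ maps $\bT$ diffeomorphically onto a starlike curve. We can therefore weld $\bD$ to the exterior $E_t$ of this curve for all $|t|<1/r$. (For welding along complex deformations of the circle, cf.\ \cite{HT,MP}. Completing a surface by rays is a familiar device for multivalent functions \cite{Ly}, and the radial extension used below appears for real fingerprints in \cite{GGV}.)

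\begin{proposition}\label{p:family}
For $|t|<1/r$ the series $\varphi_t:=\sum_{m\ge0}t^mS_m$ converges uniformly on $\ol\bD$ to an injective function with $\varphi_t(0)=0$, $\varphi_t'(0)=1$. There is a conformal map $\chi_t$ of $E_t$ onto the exterior of $\varphi_t(\bT)$, fixing $\infty$ and continuous up to the boundary, such that
\begin{equation}\label{weld}
\varphi_t=\chi_t\circ k_t\quad\text{on }\bT.
\end{equation}
\end{proposition}

\begin{proof}
For $z\in\bT$ and $\rho\ge0$ let $G_t(\rho z):=\rho k_t(z)$. This is a quasiconformal homeomorphism of the plane, whose complex dilatation at $\rho z$ is
\[
z^2\,\frac{1-q_t(z)}{1+q_t(z)}.
\]
Let $\kappa_t$ equal this dilatation in $\bD_+$ and $0$ in $\bD$. Then $t\mapsto\kappa_t$ is holomorphic with values in the open unit ball of $L^\infty(\bD_+)$. By the Ahlfors--Bers theorem \cite{AB}, each $\kappa$ in this ball is the dilatation of a unique quasiconformal homeomorphism $F^\kappa$ of $\bC$ that is conformal in $\bD$ with $F^\kappa(z)=z+O(z^2)$ at $0$, and $\kappa\mapsto F^\kappa|_{\ol\bD}\in C(\ol\bD)$ is holomorphic. Define $\varphi_t:=F^{\kappa_t}|_{\ol\bD}$ and $\chi_t:=F^{\kappa_t}\circ G_t^{-1}$ on $\ol{E_t}$. All the assertions follow once we show that the Taylor coefficients of $t\mapsto\varphi_t$ are the $S_m$.

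Write $\varphi_t'(z)=\sum_l x_l(t)z^l$, so that $x_0=1$ and $x_l=0$ for $l<0$. Since $\chi_t(w)=O(w)$ at $\infty$, for $l\ge1$ we have
\[
\int_\bT\varphi_t\,d\bigl(k_t^{-l-1}\bigr)=-(l+1)\int_{k_t(\bT)}\chi_t(w)\,w^{-l-2}\,dw=0.
\]
Move the first contour slightly into $\bD$ and integrate by parts. We find that the coefficient of $z^{-1}$ in $\varphi_t'k_t^{-l-1}$ vanishes. Expanding the exponential in $k_t^{-l-1}$, which is legitimate for small $t$, gives
\begin{equation}\label{rec}
x_l=\sum_{s\ge1}\frac{(-1)^{s-1}(l+1)^s}{s!}\sum_{j_1,\dots,j_s\ne0}
t^{|j_1|+\dots+|j_s|}h_{j_1}\cdots h_{j_s}\,x_{l-j_1-\dots-j_s},\quad l\ge1.
\end{equation}
Each term on the right carries a positive power of $t$. Hence we obtain the Taylor series of $x_l$ by substituting \eqref{rec} into itself until $x_0$ is reached. The result is a sum over sequences of $d\ge1$ strings of nonzero integers, of lengths $s_1,\dots,s_d\geq1$, whose cumulative sums $\sigma_1,\dots,\sigma_d=l$ are all positive. Such a sequence contributes the product of its factors $t^{|j|}h_j$, multiplied by $\prod_{m=1}^d(-1)^{s_m-1}(1+\sigma_m)^{s_m}/s_m!$. There are $s!/(s_1!\cdots s_d!)$ ordered partitions of $\{1,\dots,s\}$ with block sizes $s_1,\dots,s_d$, so this sum is the coefficient of $z^l$ in $\sum t^mS_m'(z)$.
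\end{proof}

The fingerprint $k$ itself corresponds, up to a rotation, to $t=1$. This raises two questions.
\begin{enumerate}
\item[(I)] For which curves can we put $t=1$ and obtain $\varphi=\sum S_m$?
\item[(II)] Can a lemniscate be recovered quickly even when this series converges slowly?
\end{enumerate}

\section{Lemniscates from roots of Blaschke products}\label{s:lem}

For lemniscates, the answer to (I) is the following explicit form of Theorem \ref{t:EKS}.

\begin{theorem}\label{t:main}
Let
\[
B(z)=\lambda\prod_{l=1}^n\frac{z-a_l}{1-\bar a_lz},\qquad|\lambda|=1,\quad|a_l|\le r<1,
\]
and let $S_m$ be given by \eqref{Sm} with $h_j=\frac1{nj}\sum_l\bar a_l^{\,j}$ and $h_{-j}=-\frac1{nj}\sum_la_l^j$ for $j\ge1$. Then
\begin{equation}\label{bound}
|S_m(z)|\le(m+1)^2r^m|z|,\qquad|z|\le1.
\end{equation}
The function $\varphi=\sum_{m\ge0}S_m$ is univalent, and $B=P\circ\varphi$ on $\ol\bD$, where
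\begin{equation}\label{P}
P(\xi)=\lambda\prod_{l=1}^n\Bigl(\frac{\xi}{\tau_l}-a_l\Bigr),\qquad
\tau_l=\sum_{m\ge0}\frac{S_m(z)}z\bigg|_{z=a_l}.
\end{equation}
The curve $\varphi(\bT)=\{|P|=1\}$ is a proper lemniscate which, after a rotation, has fingerprint $\sqrt[n]B$. The ratio $r$ in \eqref{bound} cannot be replaced by a smaller number, even for $n=2$ and with any other polynomial factor.
\end{theorem}

\begin{proof}
We may assume $r>0$. Let $k=\sqrt[n]B$. Summing the logarithmic series gives $\lambda k_1^n=B$ on $\bT$. Thus $k_1$ is a unimodular multiple of $k$, and the $h_j$ in the statement agree with \eqref{hj}. We may take for $\nu$ the measure with mass $1/n$ at each $a_l$, so Proposition \ref{p:family} applies for $|t|<1/r$.

By de Branges's theorem \cite{dB}, the coefficient of $z^l$ in $\varphi_t$ has modulus at most $l$. By Cauchy's inequality in $t$, the coefficient of $z^l$ in $S_m$ has modulus at most $lr^m$. Summing over $1\le l\le m+1$ gives \eqref{bound}.

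Now take $t=1$, so that $\varphi=\varphi_1$ and $E_1=\bD_+$. By \eqref{weld}, a rotation of $\varphi(\bT)$ has fingerprint $k$. The same equation continues $\varphi$ univalently across $\bT$, so $\varphi(\bT)$ is an analytic curve. The functions $B\circ\varphi^{-1}$ and $\lambda(\chi_1^{-1})^n$ agree on this curve. Together they form an entire function with a pole of order $n$ at $\infty$, that is, a polynomial $P$ of degree $n$, and $\{|P|=1\}=\varphi(\bT)$. The zeros of $P$ are $\varphi(a_l)=a_l\tau_l$, so
\[
B(z)=c\prod_{l=1}^n\bigl(\varphi(z)-\varphi(a_l)\bigr)
\]
for a constant $c$. Dividing by $\prod(z-a_l)$ and letting $z\to0$ gives $\lambda=c\prod\tau_l$. This proves \eqref{P}.

For the last assertion let $a_1=0$, $a_2=r$. For $0<t<1$ put $a=tr$, $b=\sqrt{1-a^2}$ and $c=(1-b)/a$, so that $a(1+c^2)=2c$. Then
\[
k_t(z)^2=\frac{z(z-a)}{1-az}=f(z)^2-c^2,\qquad f(z):=\frac{z-c}{\sqrt{1-az}}.
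\]
Comparing degrees, we see that $f$ maps $\bD$ conformally onto $\{|\xi^2-c^2|<1\}$, whose boundary has fingerprint $\pm k_t$. By uniqueness of welding, $\varphi_t=(f-f(0))/f'(0)$. The coefficient of $z^2$ in this function is
\[
\frac a4\cdot\frac{1+3\sqrt{1-a^2}}{1+\sqrt{1-a^2}},
\]
which has a branch point at $t=1/r$. Hence $\limsup_m\bigl(\max_\bT|S_m|\bigr)^{1/m}=r$.
\end{proof}

\section{Smooth shapes and rough shapes}\label{s:rough}

For a general fingerprint we only have $r=1$, and $t=1$ lies on the boundary of the disk in Proposition \ref{p:family}. The answer to (I) is nevertheless positive for a large class of curves.

\begin{theorem}\label{t:rough}
Let $\Gamma$ be a Jordan curve with fingerprint $k$, and define $\varphi$ and $S_m$ by \eqref{phi}, \eqref{hj} and \eqref{Sm}.

\smallskip\noindent
{\rm(i)} If $\Gamma$ is $C^\infty$, then $\sum S_m=\varphi$ in $C^\infty(\ol\bD)$, and the terms decay faster than any power of $m$.

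\smallskip\noindent
{\rm(ii)} If $\Phi_-$ and $\Phi_+$ are H\"older continuous on $\bT$, with any positive exponent, then $\sum S_m=\varphi$ locally uniformly in $\bD$.
\end{theorem}

Part (ii) covers all quasicircles, as well as the random curves of \cite{AJKS}. Its proof uses the $p$-variation
\[
V_p(f):=\sup\Bigl(\sum_l|f(z_l)-f(z_{l-1})|^p\Bigr)^{1/p},
\]
where the supremum is over cyclically ordered finite subsets of $\bT$. This seminorm is unchanged when $f$ is composed with a homeomorphism of $\bT$. We need Young's inequality \cite{Yg}: if $f,g$ are continuous, $g$ has bounded variation, and $1\le p<2$, then
\begin{equation}\label{young}
\Bigl|\int_\bT f\,dg\Bigr|\le C_pV_p(f)V_2(g).
\end{equation}
We also need a theorem of Smith and Stegenga \cite{SS}: if $\Phi_-$ is H\"older continuous, then the exponential of some positive multiple of the quasihyperbolic distance to $\Phi_-(0)$ is integrable over $\Omega_-$. Since that distance is comparable to the hyperbolic one,
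\begin{equation}\label{ss}
\iint_\bD|\Phi_-'(z)|^2(1-|z|)^{-2\beta}\,dA(z)<\infty\quad\text{for some }\beta\in(0,\tfrac12).
\end{equation}
The last ingredient is a standard Besov embedding, whose short proof we include.

\begin{lemma}\label{l:var}
Let $f\in C(\bT)$, let $T_m$ be the part of its Fourier series with $2^m\le|j|<2^{m+1}$, and let $1\le p\le2$. Then $V_p(f)\le C\sum_{m\ge0}2^{m/p}\|T_m\|_2$.
\end{lemma}

\begin{proof}
A plane path whose endpoints are at distance $d$ has length at least $d/2$ in $\{|w|\ge d/4\}$. Thus $\int|w|^{p-1}|dw|\ge d^p/8$ along it. Consequently
\[
V_p(T_m)^p\le8\int_0^{2\pi}|T_m|^{p-1}|T_m'|\,d\theta\le C\|T_m\|_2^{p-1}\|T_m'\|_2\le C\,2^{m+1}\|T_m\|_2^p.
\]
If the sum in the statement is finite, then $\sum T_m$ converges uniformly to $f$ minus a constant, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:rough}$]
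Rotating the variable in $\bD_+$ and applying an affine map to $\Gamma$ change neither $\varphi$ nor the $h_j$. We may therefore assume that $\psi(\theta)-\theta$ has mean zero and that $\Phi_+(w)=w+O(1)$ at $\infty$. For $|t|<1$ consider the probability measure
\[
d\mu_t:=\frac1{2\pi}\,d\arg k_t(e^{i\theta})=\re q_t(e^{i\theta})\,\frac{d\theta}{2\pi}.
\]
By \eqref{qt} with $\nu=\mu$, it is the convolution of $\mu$ with the mean of two Poisson kernels. In particular, it is an average of rotations of $\mu$.

(i) Here the $h_j$ decay rapidly, so $q_t(z)$ is $C^\infty$ on $\ol\bD\times\bT$. Also $\re q_t\ge\min\psi'>0$. Hence $t\mapsto\kappa_t$ is a $C^\infty$ map of the \emph{closed} unit disk into the open unit ball of $L^\infty(\bD_+)$, and $t\mapsto\varphi_t\in C(\ol\bD)$ is $C^\infty$ on the closed disk. Its Taylor coefficients $S_m$ therefore decay faster than any power of $m$ in the uniform norm, and they sum to $\varphi_1$. Since $k_1=k$, uniqueness of welding gives $\varphi_1=\varphi$. As $\deg S_m\le m+1$, Bernstein's inequality takes care of the derivatives.

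(ii) We shall find $\gamma>0$ such that
\begin{equation}\label{goal}
\varphi_t(z)-\varphi(z)=O(|1-t|^\gamma)\qquad\text{for all complex }t\text{ with }|t|<1,
\end{equation}
locally uniformly in $z\in\bD$. This suffices. Indeed, it implies that
\[
\frac{\varphi(z)-\varphi_t(z)}{1-t}=\sum_{N\ge0}t^N\Bigl(\varphi(z)-\sum_{m\le N}S_m(z)\Bigr)
\]
belongs to the Hardy space $H^1$ as a function of $t$, with norm locally bounded in $z$. Its coefficients are then locally bounded in $z$ and tend to $0$ pointwise, hence locally uniformly.

By Koebe's growth theorem we need only prove \eqref{goal} for $t$ near $1$. Constants implicit in $\lesssim$ will not depend on $t$. By Beurling's projection theorem, an arc of $\Gamma$ of diameter $d$ has harmonic measure $\lesssim d^{1/2}$ from either side. Thus $k$ and $k^{-1}$ are H\"older continuous with some exponent $\alpha\in(0,1)$. Averaging over rotations, we get for every arc $I\subset\bT$
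\begin{equation}\label{mut}
|I|^{1/\alpha}\lesssim\mu_t(I)\lesssim|I|^\alpha.
\end{equation}
By Privalov's theorem, the two functions $\sum_{j\ge1}h_{\pm j}z^j$ are $\alpha$-H\"older on $\ol\bD$, whence $|k_t-k|\lesssim|1-t|^\alpha$ on $\bT$. Put $\delta:=|1-t|^{\alpha/3}$. For $t$ near $1$ we have $\delta<1/4$ and $|k_t-k|\le\delta^2$.

Compose $\varphi_t$ and $\chi_t$ with the same affine map, to obtain functions $u$ and $v$ with $v(w)=w+O(1/w)$. Then $u=v\circ k_t$ on $\bT$, and $v$ is univalent in $E_t\supset\{|w|>1+\delta^2\}$. The complement of $v(\{|w|>3\})$ lies in $\{|\xi|\le6\}$. Hence $u$ on $\bD$, and $v$ on $E_t\cap\{|w|<3\}$, are bounded by $6$ and have Dirichlet integrals at most $36\pi$. We measure how far $u,v$ are from solving the welding problem for $k$ by
\[
J(z):=u\bigl((1-\delta)z\bigr)-v\bigl((1+\delta)k(z)\bigr),\qquad z\in\bT.
\]
This is a continuous function of bounded variation, and $|J|\le12$.

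We first claim that
\begin{equation}\label{J1}
\int|J|\,d\mu_t\lesssim\delta^{\alpha/2}.
\end{equation}
For $1/2<\rho<1$, bound $|u'(\rho z)|^2$ by its mean over the disk of radius $(1-\rho)/2$ about $\rho z$. Fubini's theorem and \eqref{mut} give $\int|u'(\rho z)|^2d\mu_t(z)\lesssim(1-\rho)^{\alpha-2}$. Using Cauchy--Schwarz and integrating in $\rho$, we get
\[
\int\bigl|u((1-\delta)z)-u(z)\bigr|\,d\mu_t(z)\lesssim\delta^{\alpha/2}.
\]
The map $\tilde k:=k_t/|k_t|$ carries $\mu_t$ to normalized arclength. The radial segments from $k_t(z)$ to $(1+\delta)\tilde k(z)$ sweep out a part of $\ol{E_t}$ of area $\lesssim\delta$. So, by Cauchy--Schwarz,
\[
\int\bigl|v(k_t)-v((1+\delta)\tilde k)\bigr|\,d\mu_t\lesssim\delta^{1/2}.
\]
Finally, $|\tilde k-k|\le2\delta^2$ and $|v'|\lesssim1/\delta$ on $|w|=1+\delta$, so $|v((1+\delta)\tilde k)-v((1+\delta)k)|\lesssim\delta$. These three estimates and $u=v\circ k_t$ prove \eqref{J1}.

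Next, by the bound on the Dirichlet integral of $u$ and the area theorem for $v$ on $|w|>1+\delta^2$, the dyadic blocks of $u((1-\delta)z)$ and of $v((1+\delta)z)$ satisfy $\|T_m\|_2\lesssim2^{-m/2}(1-\delta/2)^{2^m}$. Lemma \ref{l:var} and the invariance of $V_2$ under composition with $k$ give
\begin{equation}\label{J2}
V_2(J)\lesssim\Lambda:=\log(1/\delta).
\end{equation}

We can now pass from $\mu_t$ to arclength. Let $\epsilon:=\delta^{\alpha^2/8}$. For small $\delta$, \eqref{J1} shows that $\{|J|>\epsilon\}$ is a proper open subset of $\bT$. By \eqref{J2}, only $\lesssim\Lambda^2\epsilon^{-2}$ of its components contain a point where $|J|>2\epsilon$. By \eqref{J1} and \eqref{mut}, each component has length $\lesssim(\delta^{\alpha/2}/\epsilon)^\alpha\le\epsilon^3$. Therefore
\begin{equation}\label{J3}
\int_0^{2\pi}|J(e^{i\theta})|\,d\theta\lesssim\Lambda^2\epsilon.
\end{equation}

Let $z_0$ range over a compact subset of $\bD$, and put $g(z):=1/(\Phi_-(z)-\Phi_-(z_0))$. By \eqref{ss}, $\Phi_-|_\bT$ lies in the Sobolev space $H^{1/2+\beta}(\bT)$. So does $g$, uniformly in $z_0$, because on $\bT$ it is a Lipschitz function of $\Phi_-$ and $1/2+\beta<1$. Write $g=g_1+g_2$, where $g_1$ is the part of the Fourier series with $|j|<N$, and $N$ is a power of $2$ comparable to $\epsilon^{-1/4}$. Then $|g_1'|\lesssim N^2$, and Lemma \ref{l:var} with $1/p=(1+\beta)/2$ gives $V_p(g_2)\lesssim N^{-\beta/2}$. For $g_1$ we integrate by parts and use \eqref{J3}. For $g_2$ we use \eqref{young} and \eqref{J2}. The result is
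\[
\Bigl|\int_\bT g\,dJ\Bigr|\lesssim N^2\Lambda^2\epsilon+N^{-\beta/2}\Lambda\lesssim\delta^c,
\]
where $c\in(0,1)$ depends only on $\alpha$ and $\beta$.

On the other hand, this integral can be evaluated exactly. For the term containing $u$ we take the residue at $z_0$. In the term containing $v$ we substitute $w=k(z)$, which turns $g$ into $1/(\Phi_+(w)-\Phi_-(z_0))$, and take the residue at $\infty$. This gives
\[
\frac1{2\pi i}\int_\bT g\,dJ=\frac{(1-\delta)\,u'((1-\delta)z_0)}{\Phi_-'(z_0)}-(1+\delta).
\]
Since $u$ is bounded, it follows that $u'=\Phi_-'+O(\delta^c)$ locally uniformly. As $\varphi_t'=u'/u'(0)$, we obtain \eqref{goal} with $\gamma=c\alpha/3$.
\end{proof}

\section{Lemniscates in polynomial time}\label{s:alg}

The convergence in Theorem \ref{t:main} slows down as $r\to1$, and $1-r$ may be exponentially small in the number of digits that specify $B$. We now answer (II), for rational lemniscates as well as polynomial ones.

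For $a\in\bD$ let $\Theta_a(\theta):=\theta+2\operatorname{Arg}(1-ae^{-i\theta})$. This is an argument of $(z-a)/(1-\bar az)$ at $z=e^{i\theta}$, and its derivative is the Poisson kernel
\begin{equation}\label{pois}
\Theta_a'(\theta)=\frac{1-|a|^2}{(1-ae^{-i\theta})(1-\bar ae^{i\theta})}.
\end{equation}
Let $A$ and $B$ be Blaschke products with zeros $b_1,\dots,b_n$ and $a_1,\dots,a_n$, respectively. A solution $k(e^{i\theta})=e^{i\psi(\theta)}$ of $A\circ k=B$ is specified by these zeros and a number $\gamma\in[0,n)$, through
\begin{equation}\label{AkB}
\sum_l\Theta_{b_l}(\psi)=2\pi\gamma+\sum_l\Theta_{a_l}(\theta).
\end{equation}
Normalize the curve $\Gamma$ with fingerprint $k$ by $\Phi_+(w)=w+O(1/w)$. As in \cite{Yo}, the functions $B\circ\Phi_-^{-1}$ and $A\circ\Phi_+^{-1}$ fit together to a rational function $R$ with $\Gamma=\{|R|=1\}$. It is determined by its zeros $\Phi_-(a_l)$, its finite poles $\Phi_+(1/\bar b_l)$ for $b_l\ne0$, and the condition $R/A\to1$ at $\infty$. The polynomial case is $b_1=\dots=b_n=0$.

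\begin{theorem}\label{t:alg}
There is a deterministic algorithm which, given $a_l,b_l\in\bQ(i)\cap\bD$, a rational $\gamma$ and an integer $D\ge1$, computes the zeros and finite poles of $R$ with error at most $2^{-D}$. The number of bit operations is polynomial in $D$ and the length of the input. If $|a_l|,|b_l|\le1-2^{-L}$ with an integer $L\ge1$, the algorithm solves a single linear system, in $O\bigl(nL(L+\log n+D)\bigr)$ unknowns.
\end{theorem}

We use the classical integral equation for welding (cf.\ \cite{SM}). The new point is a parameter in which its kernel is analytic in a strip of width about $1/(nL)$, rather than $2^{-L}$.

\begin{proof}
The least admissible $L$ is at most a constant times the length of the input. We write $M$ for bounds of the form $(n2^L)^C$, where the absolute constant $C$ may change from line to line.

We begin by choosing the parameter. Let $\mathcal A$ be the list of points $(1-2^{-m})a_l$, where $0\le m\le L$ and $1\le l\le n$, and form $\mathcal B$ from the $b_l$ in the same way. Put
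\[
U:=\sum_{a\in\mathcal A}\Theta_a',\quad U_0:=\sum_l\Theta_{a_l}',\qquad
V:=\sum_{b\in\mathcal B}\Theta_b',\quad V_0:=\sum_l\Theta_{b_l}'.
\]
On the real line these functions lie between $1/M$ and $M$, and $U,V\ge1$. We claim that
\begin{equation}\label{dist}
|e^{i\theta}-a|\ge\frac1{8U(\theta)}\qquad\text{for real $\theta$ and }a\in\mathcal A\cup\{a_1,\dots,a_n\}.
\end{equation}
Let $d:=|e^{i\theta}-a|\ge1-|a|$, and let $m\ge0$ be least with $2^{-m}\le d$. Then $2^{-m}\ge d/2$. If $a=(1-2^{-m'})a_l$ then $m\le m'$, and if $a=a_l$ then $m\le L$. In both cases $a':=(1-2^{-m})a_l$ belongs to $\mathcal A$ and satisfies $|a'-a|\le d$ and $1-|a'|\ge d/2$. Hence $\Theta_{a'}'(\theta)\ge(d/2)/(2d)^2$, which proves \eqref{dist}.

By \eqref{pois} and \eqref{dist}, on the complex disk of radius $c/U(\theta)$ about a real $\theta$, with $c$ small, the functions $U$ and $U_0$ equal their values at the center times $1+O(c)$. The implied constant is absolute. The same holds for $V,V_0$ on disks of radius $c/V(\psi)$.

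Let $\ell:=2n(L+1)$, and parametrize the curve \eqref{AkB} in the $(\theta,\psi)$-plane by
\begin{equation}\label{s}
s:=\frac1\ell\Bigl(\sum_{a\in\mathcal A}\Theta_a(\theta)+\sum_{b\in\mathcal B}\Theta_b(\psi)\Bigr).
\end{equation}
Both $\theta(s)$ and $\psi(s)$ increase by $2\pi$ when $s$ does, and
\begin{equation}\label{ode}
\frac{d\theta}{ds}=\frac{\ell\,V_0(\psi)}{U(\theta)V_0(\psi)+V(\psi)U_0(\theta)},\qquad
\frac{d\psi}{ds}=\frac{\ell\,U_0(\theta)}{U(\theta)V_0(\psi)+V(\psi)U_0(\theta)}.
\end{equation}
At a real point the right sides are positive and at most $\ell/U$ and $\ell/V$, respectively. Fix a small absolute $c$. In the bidisk of radii $c/U$, $c/V$ about that point, the right sides change only by factors in the disk $|\zeta-1|\le1/2$. By Cauchy's existence theorem, the solution continues holomorphically within this bidisk for complex increments of $s$ of modulus less than $c/(2\ell)=:3\eta$. Thus $\theta$ and $\psi$ are holomorphic in the strip $|\im s|<3\eta$, where
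\[
|\im\theta|\le1,\qquad 1/M\le\re\theta'\le|\theta'|\le M,
\]
and likewise for $\psi$. Since the strip is convex, $\theta$ and $\psi$ are $M$-bi-Lipschitz on it. They commute with translation by $2\pi$. So, for $x:=e^{i\theta(s)}$ and $y:=e^{i\psi(s)}$, we have throughout the strip
\begin{equation}\label{bilip}
\frac1M\le\Bigl|\frac{x(s')-x(s)}{e^{is'}-e^{is}}\Bigr|\le M,\qquad
\frac1M\le\Bigl|\frac{y(s')-y(s)}{e^{is'}-e^{is}}\Bigr|\le M.
\end{equation}
By \eqref{dist} and its analogue for $V$, we also have $|x-a_l|\ge1/M$ and $|1-\bar b_ly|\ge1/M$ there.

We turn to the integral equation. We work with periodic functions of $s$, with the norm $\|f\|^2=\sum(1+|j|)|\hat f(j)|^2$ and the seminorm $[f]^2=\sum|j||\hat f(j)|^2$. By \eqref{bilip} and Douglas's double integral formula for $[f]^2$, these change by factors of at most $M$ if the Fourier coefficients are taken in $\theta$ or in $\psi$ instead. Let $\Pi_x$ and $\Pi_y$ be the projections that delete the negative frequencies in $\theta$ and in $\psi$, respectively. The function $f_0:=\Phi_-\circ x=\Phi_+\circ y$ satisfies $\Pi_xf_0=f_0$ and $\Pi_yf_0=y$. Therefore
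\begin{equation}\label{inteq}
(I-K)f_0=y,\qquad K:=\Pi_x-\Pi_y.
\end{equation}
By Plemelj's formula, $K$ is the integral operator with kernel
\[
K(s,s')=\frac1{2\pi i}\,\frac{\partial}{\partial s'}\log\frac{x(s')-x(s)}{y(s')-y(s)}.
\]
By \eqref{bilip} and Cauchy's inequality, this kernel is holomorphic and bounded by $M$ for $|\im s|,|\im s'|\le2\eta$.

We claim that $\|(I-K)^{-1}\|\le M$. Suppose first that $e_1$ has only nonnegative frequencies in one of the variables $\theta,\psi$, and that $e_2$ has only negative frequencies in the other. Put $e=e_1+e_2$. The Hermitian form $\omega(f,g)=\sum j\hat f(j)\ol{\hat g(j)}=\frac1{2\pi i}\int\bar g\,df$ does not depend on the variable. Computing in the variable belonging to $e_1$, we get
\[
0\ge\omega(e_2,e_2)=\omega(e-e_1,e-e_1)\ge[e_1]^2-2[e_1][e]-[e]^2.
\]
Hence $[e_1]\le3[e]$ and $[e_2]\le4[e]$. Since $e_2$ has mean zero in its own variable, it follows that
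\begin{equation}\label{angle}
\|e_1\|+\|e_2\|\le M\|e_1+e_2\|.
\end{equation}
Now let $g=(I-K)f=\Pi_yf+(I-\Pi_x)f$. By \eqref{angle}, both summands have norm at most $M\|g\|$. A second application of \eqref{angle}, to the left side of
\[
\Pi_xf-(I-\Pi_y)f=\Pi_yf-(I-\Pi_x)f,
\]
gives $\|\Pi_xf\|\le M\|g\|$. Thus $\|f\|\le M\|g\|$, and the claim follows because $K$ is compact.

It remains to discretize. In the basis $e^{ijs}$ we have $|K_{jm}|\le Me^{-2\eta(|j|+|m|)}$ and $|\hat y(j)|\le Me^{-2\eta|j|}$. Let $N:=\lceil C_0\eta^{-1}(L+\log n+D)\rceil$, with a large absolute $C_0$. Discard all these numbers having an index of modulus greater than $N$, and approximate the others by elements of $\bQ(i)$ with error at most $N^{-3}e^{-\eta N}$. This changes $K$ and $y$ by at most $Me^{-\eta N}$ in norm. By the claim, the resulting finite version of \eqref{inteq} has a unique solution, a trigonometric polynomial $f$ of degree at most $N$, and $\|f-f_0\|\le Me^{-\eta N}$. By Cauchy's formula,
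\[
\Phi_-(a_l)=\frac1{2\pi i}\int_0^{2\pi}\frac{f_0\,x'\,ds}{x-a_l},\qquad
\Phi_+(1/\bar b_l)=\frac1{\bar b_l}+\frac1{2\pi i}\int_0^{2\pi}\frac{f_0\,\bar b_l\,y'\,ds}{1-\bar b_ly}.
\]
Replacing $f_0$ by $f$ here causes an error of at most $Me^{-\eta N}\le2^{-D-1}$.

All the integrals required are thus Fourier coefficients, of order at most $N$, of $K$, $y$, $x'/(x-a_l)$ and $y'/(1-\bar b_ly)$. These functions are bounded by $M$ in strips of half-width $2\eta$. The trapezoidal rule with $Q$ points in each variable therefore has error at most $Me^{-2\eta(Q-N)}$, and $Q=O(N)$ suffices. For $K$ we shift the two grids by half a step, so that by \eqref{bilip} all denominators are at least $1/(MQ)$ in modulus. The values of $\theta,\psi$ at the grid points are found from \eqref{AkB} and \eqref{s} by two nested bisections, applied to increasing functions with derivatives between $1/M$ and $M$. The values of $\theta',\psi'$ are then given by \eqref{ode}. Only polynomially many evaluations of elementary functions are needed, each to polynomially many digits. Finally, a linear system over $\bQ(i)$ can be solved exactly in polynomial time.
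\end{proof}

\section{Further remarks}\label{s:rem}

The formulas of \cite{RY2} for $n\le3$ involve only radicals. The next result shows that in higher degrees \eqref{P} cannot be replaced by a formula of that kind. Its hypothesis holds for almost every choice of zeros.

\begin{proposition}\label{p:rad}
Let $n\ge4$ and $B(z)=\prod_{l=1}^n(z-a_l)/(1-\bar a_lz)$, where the $2n$ numbers $a_l,\bar a_l$ are algebraically independent over $\bQ$. Let $F$ be the field they generate. If $B=P\circ f$, with $f$ univalent in $\bD$ and $P$ a polynomial of degree $n$, then the coefficients of $P$ are not all expressible by radicals over $F$.
\end{proposition}

\begin{proof}
Let $\Delta\in F[w]$ be the monic polynomial whose roots are the $2n-2$ critical values of $B$ on the sphere. The $n-1$ finite critical values of $P$ are among them. So $\Delta$ has a proper factor over the field obtained by adjoining the coefficients of $P$ to $F$. It suffices to show that the Galois group of $\Delta$ contains the alternating group $\mathfrak A_{2n-2}$. Indeed, this group is transitive, simple and nonabelian, so $\Delta$ then stays irreducible over every solvable extension of $F$.

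Consider $\lambda\prod(z-a_l)/(1-b_lz)$ with indeterminates $\lambda,a_l,b_l$. The function field $F_0$ of the space of rational maps of degree $n$ is the fixed field of $\mathfrak S_n\times\mathfrak S_n$ in $\bC(\lambda,a,b)$. The Galois group of the critical values over $F_0$ is their monodromy group, which we compute by Hurwitz's classical argument. By Riemann's existence theorem, there is a rational map with distinct finite critical values and local monodromies
\[
(1\,2),(1\,2),(2\,3),(2\,3),\dots,(n-1\ n),(n-1\ n).
\]
A half twist of two consecutive critical values replaces the corresponding pair $(\sigma,\tau)$ by $(\sigma\tau\sigma^{-1},\sigma)$. Since $\sigma\tau\sigma=\tau\sigma\tau$, three half twists restore the pair. They therefore lift to a path from our map to its precomposition with a M\"obius transformation, and this path can be closed up because the M\"obius group is connected. The loop interchanges the two critical values. Hence the group over $F_0$ is $\mathfrak S_{2n-2}$.

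The group over $\bC(\lambda,a,b)$ is a normal subgroup of $\mathfrak S_{2n-2}$ whose quotient is also a quotient of $\mathfrak S_n\times\mathfrak S_n$. As $\mathfrak A_{2n-2}$ is not a composition factor of $\mathfrak S_n\times\mathfrak S_n$, this subgroup contains $\mathfrak A_{2n-2}$. The factor $\lambda$ merely scales the critical values. So the same conclusion holds for $\lambda=1$ over $\bC(a,b)$, and hence over its subfield $\bQ(a,b)\cong F$.
\end{proof}

Two limitations should be mentioned.

(i) Some hypothesis on $\Gamma$ is necessary in Theorem \ref{t:rough}, since Jordan curves that are not M\"obius equivalent can share a fingerprint \cite{Bi}. We have not determined the exact class of curves for which $\sum S_m=\varphi$. In particular, we do not know whether it is enough that one of $\Phi_\pm$ be H\"older continuous, as it is for computability \cite{BYY}. Our proof uses both inequalities in \eqref{mut}.

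(ii) We have not tried to minimize the exponent of the running time in Theorem \ref{t:alg}. The kernel $K$ is a difference of two Cauchy kernels, and it is natural to ask whether fast summation methods bring the cost down to nearly linear in $n$.

\end{document}
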